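\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The maximum of branching Brownian motion, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_t^*$ be the largest modulus of a particle at time $t$ in branching Brownian motion in $\R^d$. For each fixed $d$, the centered law of $R_t^*$ is known to converge. We give a centering for which the convergence is uniform over all $d\ge2$. If $d$ tends to infinity with $t$, at any rate, the limit is logistic, and we also identify the limit of the extremal process. The centering changes form at $d\approx\sqrt t$, while the tail exponent and the clusters change at $d\asymp t$.
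\end{abstract}

\maketitle

\section{Introduction}

Consider binary branching Brownian motion (BBM) in $\R^d$, defined in Section~\ref{sec:model}. Write $\cN_t$ for the set of particles at time $t$, $X_t^{(v)}$ for their positions, $R_t^{(v)}=\|X_t^{(v)}\|$ for their Euclidean norms, and $R_t^*=\max_{v\in\cN_t}R_t^{(v)}$.

In dimension one, the convergence in law of the centered maximum is due to Bramson~\cite{Bramson}, the form of the limit to Lalley and Sellke~\cite{LS}, and the convergence of the extremal process to~\cite{ABBS,ABK}. For fixed $d\ge2$, Mallein~\cite{Mallein} proved tightness. Kim, Lubetzky and Zeitouni~\cite[Theorem~1]{KLZ} then showed that there are a constant $\gamma^*>0$ and a positive random variable $Z_\infty$, both depending on $d$, such that
\begin{equation}\label{eq:KLZ}
\lim_{t\to\infty}\P\Big(R_t^*\le\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t+y\Big)=\E\exp\big(-\gamma^*Z_\infty e^{-\sqrt2y}\big).
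\end{equation}
Berestycki, Kim, Lubetzky, Mallein and Zeitouni~\cite{BKLMZ} obtained the extremal process and expressed $Z_\infty$ through the derivative martingale of~\cite{SBM}. Later work concerns the shape of the front~\cite{KZ}, its anisotropy and almost sure excursions~\cite{GMR}, and tightness for radially symmetric branching random walks~\cite{BG}.

In all of these works $d$ is fixed. The convergence in~\eqref{eq:KLZ} cannot be uniform in $d$, since a typical particle is already at distance about $\sqrt{dt}$. Our aim is a limit theorem with no restriction on the dimension.

The centering is built from two ingredients. First, let $x_t>0$, $r_t$ and $\nu_t$ be given by
\begin{equation}\label{eq:defs}
x_t-\log(1+x_t)=\frac{2t}d,\qquad r_t=\sqrt{dt(1+x_t)},\qquad \nu_t=\frac{r_t}t-\frac d{r_t}.
\end{equation}
The number $\nu_t$ depends only on $d/t$. It lies in $(\sqrt2,2)$, and tends to $\sqrt2$ as $d/t\to0$ and to $2$ as $d/t\to\infty$. Second, let $M_\sigma$ be the maximum at time $\sigma$ of a one-dimensional BBM $\{B_\sigma^{(v)}\}$, let $B$ be a standard Brownian motion, and let
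\[
\Psi(\lambda)=\lim_{\sigma\to\infty}\frac{\P(M_\sigma>\lambda\sigma)}{e^\sigma\,\P(B_\sigma>\lambda\sigma)}\in(0,1],\qquad\lambda>\sqrt2,
\]
be the large deviation constant of Chauvin and Rouault~\cite{CR} (see also~\cite{BBCM}). It satisfies $\Psi(\lambda)\sim c_*(\lambda-\sqrt2)$ as $\lambda\downarrow\sqrt2$, for some $c_*>0$ (Lemma~\ref{lem:1d}). Write $R_t$ for the modulus of a single Brownian motion in $\R^d$. For large $t$, define $m_{t,d}$ by
\begin{equation}\label{eq:m}
\Theta_{t,d}\;e^t\,\P(R_t>m_{t,d})=1,\qquad\text{where}\quad
\Theta_{t,d}=\Psi(\nu_t)\,\frac{\log d}{\log\big(d\vee(t/d)\big)}.
\end{equation}
Finally, with $\gamma^*$ and $Z_\infty$ as in~\eqref{eq:KLZ}, put
\[
a_d=\frac{c_*\,d\log d}{2\sqrt2\,\Gamma(d/2)},\qquad Z_d=\frac{\gamma^*Z_\infty}{a_d}.
\]

\begin{maintheorem}\label{thm:1}
We have
\[
\lim_{t\to\infty}\ \sup_{d\ge2}\ \sup_{y\in\R}\ \Big|\P\big(\nu_t(R_t^*-m_{t,d})\le y\big)-\E\exp\big(-Z_de^{-y}\big)\Big|=0 ,
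\]
and $Z_d$ converges in law, as $d\to\infty$, to an exponential random variable of mean one. In particular, for every $d=d(t)\to\infty$,
\[
\lim_{t\to\infty}\P\big(\nu_t(R_t^*-m_{t,d})\le y\big)=\frac1{1+e^{-y}} .
\]
\end{maintheorem}

The exponential variable here is $\cW=\lim_{t\to\infty}e^{-t}|\cN_t|$, as the next theorem shows. To state it, we recall the one-dimensional cluster laws. Let $z_\sigma=\lambda\sigma$ if $\lambda>\sqrt2$, and $z_\sigma=\sqrt2\sigma+\sqrt\sigma$ if $\lambda=\sqrt2$. Conditionally on $M_\sigma>z_\sigma$, as $\sigma\to\infty$,
\begin{equation}\label{eq:cluster}
\Big(M_\sigma-z_\sigma,\ \sum_{v\in\cN_\sigma}\delta_{B_\sigma^{(v)}-M_\sigma}\Big)\Longrightarrow(\mathbf e_\lambda,\cD_\lambda),
\end{equation}
where $\mathbf e_\lambda$ is exponential with rate $\lambda$ and $\cD_\lambda$ is an independent point process on $(-\infty,0]$. See~\cite{ABK} for $\lambda=\sqrt2$ and~\cite{BH14,BBCM} for $\lambda>\sqrt2$.

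\begin{maintheorem}\label{thm:2}
Let $t,d\to\infty$ in such a way that $\nu_t\to\nu\in[\sqrt2,2]$.
\begin{enumerate}
\item[(i)] Jointly with $\cW$, and in the vague topology on $(-\infty,\infty]$,
\[
\sum_{v\in\cN_t}\delta_{R_t^{(v)}-m_{t,d}}\Longrightarrow\sum_{i,j}\delta_{p_i+\Delta_{ij}} .
\]
Here, given $\cW$, the $p_i$ form a Poisson process of intensity $\cW\nu e^{-\nu x}dx$, and the $\sum_j\delta_{\Delta_{ij}}$ are independent copies of $\cD_\nu$.
\item[(ii)] Let $\vartheta^{(v)}=X_t^{(v)}/R_t^{(v)}$, and fix $y\in\R$ and $\varepsilon>0$. With probability tending to one, all pairs $v\ne v'$ in $\cN_t$ with moduli above $m_{t,d}+y$ satisfy
\[
\big|\vartheta^{(v)}\cdot\vartheta^{(v')}-\one_{\{v\text{ and }v'\text{ split after time }t/2\}}\big|<\varepsilon .
\]
\end{enumerate}
\end{maintheorem}

The case of fixed $d$ in Theorem~\ref{thm:1} is~\eqref{eq:KLZ}, which we quote. What is proved here is the case $d\to\infty$, and with it the uniformity and the asymptotics of $Z_d$. We do not obtain a rate of convergence.

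\begin{remark}\label{rem:center}
The centering can be written out. As $t\to\infty$, uniformly in $d\ge 2$,
\begin{equation}\label{eq:mexp}
m_{t,d}=r_t+\frac1{\nu_t}\log\frac{K_d\,\Theta_{t,d}}{\nu_t\,r_t}+o(1),\qquad K_d:=\frac{2(d/2e)^{d/2}}{\Gamma(d/2)} ,
\end{equation}
and $K_d\sim\sqrt{d/\pi}$ as $d\to\infty$. If $d\log t/\sqrt t\to b\in[0,\infty)$, which includes fixed $d$, then
\begin{equation}\label{eq:mlow}
m_{t,d}=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t+\frac{\log a_d}{\sqrt2}-\frac{b^2}{64\sqrt2}+o(1).
\end{equation}
So the fixed-dimensional expansion is accurate for $d=o(\sqrt t/\log t)$, and acquires a correction at that scale. If $d\sim t^a$ with $0<a<1$, then~\eqref{eq:mexp} reads
\[
m_{t,d}=r_t-\frac{4-3a}{2\sqrt2}\log t+\frac1{\sqrt2}\log\Big(\frac{c_*\min(a,1-a)}{4\sqrt{2\pi}}\,\log t\Big)+o(1),
\]
which has a corner at $a=1/2$. If $d\ge t$, then $m_{t,d}=r_t-\frac1{2\nu_t}\log t+O(1)$.
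\end{remark}

\begin{remark}
Sending $d\to\infty$ at fixed $t$ turns the centered squared moduli into a variable speed BBM with speed function $s\mapsto s^2$. Bovier and Hartung~\cite{BH15} found the extremal process of that model, and the endpoint $\nu=2$ of Theorem~\ref{thm:2} agrees with their result. Interpolations between the logarithmic corrections of BBM and of independent variables were obtained for one-dimensional models in~\cite{KS,BH20}. A relation between genealogy and direction in fixed dimension, of the kind in Theorem~\ref{thm:2}(ii), appears in~\cite{Mallein}.
\end{remark}

\begin{remark}
A randomly shifted Gumbel approximation cannot be uniform over all norms as well as all dimensions. Take $d/t\to\infty$ and the norm $\max(\|x\|/m_{t,2},\|x'\|/m_{t,d})$ on $\R^2\times\R^d$, and let $\mathsf M_t$ be the largest norm of a particle. Since $m_{t,2}/m_{t,d}\to0$, Theorem~\ref{thm:1} shows that $m_{t,2}(\mathsf M_t-1)$ converges to the positive part of the two-dimensional limit. This law is non-degenerate and has an atom.
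\end{remark}

\subsection{Model definition}\label{sec:model}
One particle starts at the origin. Particles move as independent standard Brownian motions in $\R^d$, and each is replaced by two at rate one. For $v\in\cN_t$ and $s\le t$, $X_s^{(v)}$ is the position of the ancestor of $v$ at time $s$. The genealogical tree does not depend on $d$, and $\cW$ is exponential with mean one. We use the many-to-one formula without comment: the expected sum over $\cN_t$ of a path functional is $e^t$ times its expectation for one Brownian motion.

\subsection{Structure of the proof}
As in~\cite{KLZ}, we regard the moduli as a branching Bessel process, and we treat the beginning, the middle and the end of $[0,t]$ separately. That paper compares the Bessel process with Brownian motion through a Girsanov factor, which is not under control when $d$ grows. We use time inversion instead. It turns a Bessel bridge from the origin into an unconditioned Bessel process, and it turns the curve $r_s$ into one that recedes from this process at an explicit speed $w(s)$.

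Let $u(s,r)$ be the probability that a particle of modulus $r$ at time $s$ has a descendant above $m_{t,d}+y$ at time $t$. The main step, Proposition~\ref{prop:main}, computes $e^L\E u(L,R_L)$ for large fixed $L$. Following Bramson~\cite{Bramson}, we write this quantity by the Feynman--Kac formula and replace the killing by barriers, here $r_s\pm3\log s$ (Section~\ref{sec:barriers}). Over a short final interval the system is a shifted one-dimensional BBM (Section~\ref{sec:end}). The barrier probability is computed in Section~\ref{sec:main}. For small $d$ it is decided at times $s\approx d^2\wedge t$, where $w(s)\approx\frac d{2\sqrt2}\log(d\wedge(t/d))$. This is the source of the second factor in $\Theta_{t,d}$.

No second moment is needed. The upper bound on $u$ that controls the killing follows from the bound on its mean, because $u(s,\cdot)$ is monotone. In Section~\ref{sec:thms}, a Gaussian smoothing argument shows that $u(L,R_L)$ is nearly deterministic, so that only $|\cN_L|$ is remembered from early times.

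\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, never depend on $d$, $s$ or $t$. We write $B_h^*=\max_{h'\le h}|B_{h'}|$, so that $\P(B_h^*\ge a)\le2e^{-a^2/2h}$.

\subsection{The first moment curve}
The density of $R_s$ is
\[
p_s(r)=\frac{K_d}r\,e^{-I(s,r)},\qquad I(s,r)=\frac{r^2}{2s}-\frac d2-\frac d2\log\frac{r^2}{ds},
\]
and $K_d\asymp\sqrt d$. With $x_s,r_s,\nu_s$ as in~\eqref{eq:defs}, set
\[
\mu_s=\frac{\nu_s}2-\frac1{\nu_s},\qquad w(s)=s\mu_s .
\]

\begin{lemma}\label{lem:curve}
For all $d\ge2$ and $s>0$ the following hold.
\begin{enumerate}
\item[(a)] $\sqrt2<\nu_s<2$, $\ r_s\ge\sqrt2s$, $\ r_s^2\asymp s^2+ds$, and $r_s-\sqrt{ds}\asymp s$.
\item[(b)] $w(s)\asymp d\log(1+s/d)$. If $s\ge d$, then $w(s)=\frac d{2\sqrt2}\big(\log(s/d)+O(1)\big)$.
\item[(c)] $r_s'=\frac d{2r_s}+\nu_s-\mu_s$, and $|\nu_s'|+|\mu_s'|\le C/s$.
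\item[(d)] $\nu_sz\le I(s,r_s+z)-s\le\nu_sz+z^2/s$ whenever $r_s+z\ge\sqrt{ds}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_s$. From~\eqref{eq:defs} we get $\nu_s=dx/r_s$ and
\[
\nu_s^2=\frac{dx^2}{s(1+x)}=\frac{2x^2}{(1+x)(x-\log(1+x))},\qquad
w(s)=\frac d{2\nu_s}\Big(\log(1+x)-\frac x{1+x}\Big).
\]
The inequalities $\frac{x^2}{2(1+x)}<x-\log(1+x)<\frac{x^2}{1+x}$ give $\sqrt2<\nu_s<2$ and $x\asymp\sqrt{s/d}+s/d$. Part (a) and the first claim of (b) follow. The second claim of (b) follows because $\nu_s-\sqrt2\asymp\mu_s=w(s)/s$.

Next, $I(s,r_s)=s$, $\partial_rI(s,r_s)=\nu_s$, and $\partial_sI+\frac12(\partial_rI)^2+\frac d{2r}\partial_rI=0$. Differentiating the first identity gives $r_s'$. Then $\nu_s'=-\mu_s/s+d/(\nu_sr_s^2)$, which proves (c). Part (d) holds since $0\le\partial_r^2I=1/s+d/r^2\le2/s$ for $r\ge\sqrt{ds}$.
\end{proof}

We also record that $\mu_s\in(0,\frac12)$, that $\nu_s-\mu_s\in(\sqrt2,\frac32)$, and that $\mu_s\sim\nu_s-\sqrt2$ as $s/d\to\infty$.

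\subsection{The one-dimensional input}
Let $\cG$ be the set of nondecreasing functions $g:\R\to[0,1]$ that vanish on $(-\infty,0]$ and are not identically zero. For $g\in\cG$ let
\[
U_g(\sigma,z)=1-\E\prod_{v\in\cN_\sigma}\big(1-g(B_\sigma^{(v)}-z)\big).
\]
By~\cite{McKean}, $U_g$ solves the F-KPP equation with initial data $g(-z)$. We use Bramson's estimate~\cite[Proposition~8.3]{Bramson}, in the form given in~\cite[Proposition~4.3]{ABK}. There is a function $\gamma(k)\downarrow1$ such that, for $k$ large, $\sigma\ge8k$ and $X\ge8k-\frac3{2\sqrt2}\log\sigma$, the value $U_g(\sigma,\sqrt2\sigma+X)$ is within a factor $\gamma(k)$ of
\begin{equation}\label{eq:psi}
\frac{e^{-\sqrt2X}}{\sqrt{2\pi(\sigma-k)}}\int_0^\infty U_g(k,\sqrt2k+z)\,e^{\sqrt2z-\frac{(z-X)^2}{2(\sigma-k)}}\Big(1-e^{-2z\frac{X+\frac3{2\sqrt2}\log\sigma}{\sigma-k}}\Big)dz .
\end{equation}
The next lemma is a uniform version of computations in~\cite{BH14,BH20}.

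\begin{lemma}\label{lem:1d}
For each $g\in\cG$ there is a continuous $\phi_g:[\sqrt2,3]\to(0,\infty)$ such that, as $\sigma\to\infty$,
\[
U_g(\sigma,\lambda\sigma)=(1+o(1))\,(\lambda-\sqrt2)\,\phi_g(\lambda)\;e^\sigma\,\P(B_\sigma>\lambda\sigma)
\]
uniformly in $\lambda\in[\sqrt2+\sigma^{-9/10},3]$.
\end{lemma}

\begin{proof}
Put $a=\lambda-\sqrt2$ and $X=a\sigma$, so that $X\gg\log\sigma$. We have
\[
e^\sigma\P(B_\sigma>\lambda\sigma)=(1+o(1))\frac{e^{-\sqrt2X-X^2/2\sigma}}{\lambda\sqrt{2\pi\sigma}} .
\]
Fix $k$ and divide~\eqref{eq:psi} by $a$ times this quantity. Since $U_g(k,z)\le e^k\P(B_k>z)$, dominated convergence shows that the quotient is, uniformly in $\lambda$, asymptotic to
\[
\phi_{g,k}(\lambda)=\lambda e^{-a^2k/2}\int_0^\infty U_g(k,\sqrt2k+z)\,e^{\sqrt2z}\,\frac{2\sinh(az)}a\,dz .
\]
This function extends to a continuous positive function on $[\sqrt2,3]$. Bramson's estimate forces $\phi_{g,k}/\phi_{g,k'}\le\gamma(k)\gamma(k')$ for all large $k,k'$. Hence $\log\phi_{g,k}$ converges uniformly as $k\to\infty$, and the limit defines $\log\phi_g$.
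\end{proof}

Write $\phi=\phi_g$ for $g=\one_{(0,\infty)}$. Then $\Psi(\lambda)=(\lambda-\sqrt2)\phi(\lambda)$ and $c_*=\phi(\sqrt2)$.

\subsection{The centering}
From now on we abbreviate $\Theta=\Theta_{t,d}$ and $m=m_{t,d}$. By Lemma~\ref{lem:curve}(b) and Lemma~\ref{lem:1d}, $c/t\le\Theta\le1$, and
\begin{equation}\label{eq:Theta}
\Theta=(1+o(1))\,\frac{c_*\,d\log(d\wedge(t/d))}{2\sqrt2\,t}\qquad\text{as }t/d\to\infty .
\end{equation}
Integrating Lemma~\ref{lem:curve}(d) gives, as $t\to\infty$, uniformly in $d\ge2$ and $|z|\le t^{1/3}$,
\begin{equation}\label{eq:tail}
e^t\P(R_t>r_t+z)=(1+o(1))\frac{K_d}{\nu_tr_t}e^{-\nu_tz}.
\end{equation}
As $c/t\le K_d/r_t\le C/\sqrt t$, this proves~\eqref{eq:mexp}, and it shows that for large $t$
\begin{equation}\label{eq:gap}
c\log t\le r_t-m\le C\log t .
\end{equation}

To check~\eqref{eq:mlow}, let $d=O(\sqrt t/\log t)$ and write $m=\sqrt2t+z$, so that $z=O(d\log t)$. Then $\P(R_t>m)\sim p_t(m)/\sqrt2$, and~\eqref{eq:m} and~\eqref{eq:Theta} give
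\[
a_d\,t^{(d-4)/2}\exp\big(-\sqrt2z-z^2/2t\big)=1+o(1).
\]
If $b=0$, then $z^2/t\to0$. If $b>0$, then Stirling's formula gives $z\sim\frac d{2\sqrt2}\log(t/d)$, so $z^2/2t\to b^2/64$. This is~\eqref{eq:mlow}.

\subsection{Time inversion}\label{sec:inv}
By Brownian time inversion, $Y_\tau=\tau R_{1/\tau}$ is again a Bessel process of dimension $d$. So for any $S>0$, conditionally on $(R_s)_{s\ge S}$, the past of $R$ is described by
\[
dY_\tau=\frac{d-1}{2Y_\tau}\,d\tau+dB,\qquad\tau\ge1/S,
\]
where $B$ is a Brownian motion whose clock starts at $\tau=1/S$. The image of the curve $r_s$ is $\beta(\tau)=\tau r_{1/\tau}$. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:beta}
\beta'(\tau)=\frac d{2\beta(\tau)}+w(1/\tau),\qquad\beta\ge\sqrt2,\qquad\beta(\tau)^2\asymp1+d\tau .
\end{equation}
If $Y_{1/S}\le a$, then
\begin{equation}\label{eq:comp}
Y_{1/S+h}\le\sqrt{a^2+(d-1)h}+2B_h^*\qquad\text{for all }h\ge0 .
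\end{equation}
Indeed, the square root solves $f'=(d-1)/2f$. While $Y$ is above $f$, the difference $Y-f$ has negative drift. It is therefore at most the increment of $B$ since the last meeting time.

\subsection{A ballot estimate}
The probability that $z+B_i+i>0$ for all $i\le j$ is
\[
q(j,z)=\Phi\Big(\frac{j+z}{\sqrt j}\Big)-e^{-2z}\,\Phi\Big(\frac{j-z}{\sqrt j}\Big),
\]
where $\Phi$ is the normal distribution function. Differentiating, we find $0\le\partial_zq\le2+j^{-1/2}$. Moreover $q_j:=\lim_{z\downarrow0}q(j,z)/z$ exists, and $q_j\to2$ as $j\to\infty$.

\begin{lemma}\label{lem:ballot}
For each $H\ge1$ there is $C_H$ with the following property. Let $z>0$ and $V_j=z+B_j+j+\int_0^je_i\,di$, where $e$ is progressively measurable, $|e_j|\le\eta(1+|\log j|)$ for $0<j\le H$, and $\eta\le1/C_H$. Let $\zeta$ be the first zero of $V$. Then
\begin{enumerate}
\item[(a)] $\P(\zeta>j)\le C_Hz/\sqrt j$ for $0<j\le H$;
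\item[(b)] $|\P(\zeta>H)-q(H,z)|\le C_H\eta z$;
\item[(c)] $\P(\max_{j\le\zeta\wedge H}V_j\ge a)\le C_Hz/a$ for $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(j)=\P(\zeta>j)$ and $Q=\sup_{j\le H}\sqrt jP(j)/z<\infty$. It\^o's formula for $i\mapsto q(j-i,V_i)$, stopped at $\zeta$, gives for $j\le H$
\[
|P(j)-q(j,z)|\le\eta\int_0^j\big(2+(j-i)^{-1/2}\big)(1+|\log i|)\,P(i)\,di\le C_H'\,\eta\,Q\,\frac z{\sqrt j}.
\]
Thus $Q\le1+2\sqrt H+C_H'\eta Q$, which bounds $Q$ when $\eta$ is small. This proves (a) and (b). For (c), stop $V$ at $\zeta\wedge H$ or on reaching $a$, whichever is first. The stopped value is nonnegative. Its mean is at most $z+\int_0^H(1+\eta(1+|\log j|))P(j)\,dj$, which is at most a constant times $z$ by (a).
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}(i)}\label{sec:thms}

\subsection{Notation and the main estimate}
We work along a sequence with $t,d\to\infty$ and $\nu_t\to\nu$ which stays in one of two regimes:
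\[
\text{(I)}\quad d\ge t^{9/10},\ \ \ell:=t^{1/4};\qquad\qquad\text{(II)}\quad d<t^{9/10},\ \ \ell:=t^{1/10}.
\]
Every sequence with $t,d\to\infty$ has such a subsequence. The symbols $\limsup$, $\liminf$ and $o(1)$ refer to this sequence. We put $T=t-\ell$, and $L\ge3$ always denotes an integer.

Fix $y\in\R$ and $g\in\cG$; constants may now depend on them. Let $\rho=m+y$. For the process started from one particle of modulus $r$ at time $s<t$, define
\[
u(s,r)=1-\E\prod_{v\in\cN_t}\big(1-g(R_t^{(v)}-\rho)\big),\qquad
\bar u(s,r)=e^{t-s}\,\P(R_t>\rho\mid R_s=r).
\]
Then $u\le\bar u\wedge1$. Bessel processes driven by the same Brownian motion remain ordered, so $u(s,\cdot)$ is nondecreasing. As a radial function on $\R^d$, $u$ solves $\partial_su+\frac12\Delta u+u-u^2=0$. Hence
\begin{equation}\label{eq:FK}
e^su(s,R_s)\exp\Big(-\int_L^su(s',R_{s'})\,ds'\Big),\quad L\le s\le T,\quad\text{is a martingale.}
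\end{equation}
In particular $e^su(s,R_s)$ is a submartingale. Set
\[
A(s)=e^s\,\E u(s,R_s),\qquad\bar A=e^t\,\P(R_t>\rho),\qquad\kappa=e^{-\nu y}\frac{\phi_g(\nu)}{\phi(\nu)} .
\]
The function $A$ is nondecreasing, and by~\eqref{eq:m} and~\eqref{eq:tail},
\begin{equation}\label{eq:Abar}
A(s)\le\bar A=(1+o(1))\,e^{-\nu y}/\Theta\le Ct .
\end{equation}

\begin{proposition}\label{prop:main}
We have $\displaystyle\lim_{L\to\infty}\limsup|A(L)-\kappa|=0$.
\end{proposition}

The proposition is proved in Sections~\ref{sec:barriers}--\ref{sec:main}. We first deduce the theorems from it.

\subsection{The early positions are forgotten}

\begin{lemma}\label{lem:conc}
We have $\displaystyle\lim_{L\to\infty}\limsup\E\big|e^Lu(L,R_L)-\kappa\big|=0$.
\end{lemma}

\begin{proof}
Let $\xi_s=(R_s^2-ds)/(s\sqrt{2d})$, a normalized sum of $d$ independent terms. For fixed $L<L'$, the central limit theorem shows that $(\xi_L,\xi_{L'})$ converges to a standard Gaussian pair with correlation $\varrho=L/L'$.

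View $u(L,R_L)$ as a nondecreasing function of $\xi_L$. By Helly's theorem, any subsequence has a further subsequence along which, for every $L$, this function converges at continuity points to some $f_L:\R\to[0,1]$. Let $G$ be standard normal. Along that subsequence $A(L)\to e^L\E f_L(G)$, so by Proposition~\ref{prop:main},
\begin{equation}\label{eq:fL}
\lim_{L\to\infty}e^L\,\E f_L(G)=\kappa .
\end{equation}
The submartingale inequality passes to the limit and gives, for almost every $\xi$ and all $L'>L$,
\begin{equation}\label{eq:OU}
e^Lf_L(\xi)\le e^{L'}\,\E f_{L'}\big(\varrho\xi+\sqrt{1-\varrho^2}\,G\big).
\end{equation}

Fix $L$ and $\xi$, and let $L'\to\infty$. The density at $z$ of $\varrho\xi+\sqrt{1-\varrho^2}G$ is at most $(1-\varrho^2)^{-1/2}e^{\varrho|\xi z|}$ times that of $G$. This factor tends to one uniformly on $|z|\le2\sqrt{L'}$. The remaining values of $z$ contribute at most $2\exp(L'-(2\sqrt{L'}-1)^2/2)\to0$ to~\eqref{eq:OU}. So~\eqref{eq:fL} yields $e^Lf_L\le\kappa$ almost everywhere.

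Consequently, along the subsequence, $\E|e^Lu(L,R_L)-\kappa|$ and $\kappa-A(L)$ have the same limit. This shows that $\limsup\E|e^Lu(L,R_L)-\kappa|\le\limsup|A(L)-\kappa|$.
\end{proof}

\subsection{Proof of the theorems}
Let $\Pi_t=\prod_{v\in\cN_t}(1-g(R_t^{(v)}-\rho))$. Its conditional expectation given the process up to time $L$ is $\prod_{v\in\cN_L}(1-u(L,R_L^{(v)}))$. When $\kappa e^{-L}\le1$, this differs from $(1-\kappa e^{-L})^{|\cN_L|}$ by at most
\[
\sum_{v\in\cN_L}\big|u(L,R_L^{(v)})-\kappa e^{-L}\big|,
\]
whose mean is the expectation in Lemma~\ref{lem:conc}. Since $e^{-L}|\cN_L|\to\cW$ almost surely, we conclude that for bounded continuous $F$,
\begin{equation}\label{eq:laplace}
\E[F(\cW)\,\Pi_t]\longrightarrow\E\big[F(\cW)\,e^{-\kappa\cW}\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $F=1$ and $g=\one_{(0,\infty)}$ in~\eqref{eq:laplace}. This gives $\P(R_t^*\le m+y)\to(1+e^{-\nu y})^{-1}$. By the subsequence principle, the distribution function $F_{t,d}$ of $\nu_t(R_t^*-m)$ converges uniformly to the logistic one whenever $t,d\to\infty$.

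For fixed $d$, \eqref{eq:KLZ} and~\eqref{eq:mlow} show that $F_{t,d}$ converges to $F_d(y)=\E\exp(-Z_de^{-y})$. The convergence is uniform in $y$, as $F_d$ is a continuous distribution function. Choose $t(d)\ge d$ with $\|F_{t(d),d}-F_d\|_\infty\le1/d$. It follows that $F_d$ converges uniformly to the logistic distribution function. Thus $\E e^{-\theta Z_d}\to(1+\theta)^{-1}$ for all $\theta>0$, which is the assertion about $Z_d$.

Finally, any sequence $(t,d)$ with $t\to\infty$ has a subsequence along which $d$ is constant or tends to infinity. In both cases $\|F_{t,d}-F_d\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(i)]
Let $f\not\equiv0$ be bounded, continuous, nondecreasing and zero on $(-\infty,y]$. Take $g=1-e^{-f(y+\cdot)}$, so that $\Pi_t=\exp(-\sum_vf(R_t^{(v)}-m))$. Let $z_\sigma$ be as in~\eqref{eq:cluster} with $\lambda=\nu$. By Lemma~\ref{lem:1d},
\[
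\frac{\phi_g(\nu)}{\phi(\nu)}=\lim_{\sigma\to\infty}\frac{U_g(\sigma,z_\sigma)}{\P(M_\sigma>z_\sigma)}
=\lim_{\sigma\to\infty}\E\Big[1-e^{-\sum_vf(y+B_\sigma^{(v)}-z_\sigma)}\,\Big|\,M_\sigma>z_\sigma\Big].
\]
Writing $\cD_\nu=\sum_j\delta_{\Delta_j}$, we deduce from~\eqref{eq:cluster} that
\[
\kappa=\int_\R\nu e^{-\nu x}\,\E\big[1-e^{-\sum_jf(x+\Delta_j)}\big]dx .
\]
So $e^{-\kappa\cW}$ is the conditional Laplace functional of the claimed limit. These test functions, with $y$ arbitrary, are closed under positive combinations, so~\eqref{eq:laplace} gives joint convergence of $\cW$ and the integrals of finitely many of them. Their differences include every $C^1$ function that vanishes near $-\infty$ and is constant near $+\infty$. This suffices for the stated convergence.
\end{proof}

\section{Two barrier estimates}\label{sec:barriers}

Define $b_s^\pm=r_s\pm3\log s$ and
\[
A^\pm(L)=e^T\,\E\big[u(T,R_T);\ R_s<b_s^\pm\text{ for all }s\in[L,T]\big].
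\]

\subsection{The upper barrier}

\begin{lemma}\label{lem:upper}
For all $d\ge2$ and $L\ge3$,
\begin{equation}\label{eq:cross}
\sum_{k\ge L}e^{k+1}\,\P\big(R_s\ge b_s^+\text{ for some }s\in[k,k+1]\big)\le C/L^2 .
\end{equation}
Consequently $A(L)\le A^+(L)+C/L^2$ for $L\le T$.
\end{lemma}

\begin{proof}
Fix $k\ge3$ and put $a=x_k/k$. Averaging the exponential martingales over a Gaussian parameter, as in~\cite{RS}, shows that $\exp J(s,R_s)$ is a martingale of mean one, where
\[
J(s,r)=\frac{ar^2}{2(1+as)}-\frac d2\log(1+as).
\]
Let $s\in[k,k+1]$ and $z=as\in[x_k,x_k+x_k/k]$. As $x_s\ge x_k$,
\[
J(s,r_s)\ge\frac d2\Big(\frac{z(1+x_k)}{1+z}-\log(1+z)\Big).
\]
The right side equals $k$ at $z=x_k$, and its derivative in $z$ is $\frac d2(x_k-z)/(1+z)^2$. So it is at least
\[
k-\frac{dx_k^2}{2k^2(1+x_k)}=k-\frac{\nu_k^2}{2k}\ge k-1 .
\]
For $r\ge r_s$ we also have
\[
\partial_rJ(s,r)\ge\frac{x_k}{1+x_k}\cdot\frac{r_k}{k+1}=\frac{k\,\nu_k}{k+1}\ge1 .
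\]
Hence $J(s,r)\ge k-1+3\log k$ for $r\ge b_s^+$. By Doob's inequality, the $k$th term of~\eqref{eq:cross} is at most $e^2k^{-3}$.

For the second claim, let $T^+$ be the first time $s\ge L$ with $R_s\ge b_s^+$. Optional stopping in~\eqref{eq:FK} gives $A(L)\le\E[e^{T^+};T^+\le T]+A^+(L)$, and the first term is bounded by~\eqref{eq:cross}.
\end{proof}

\subsection{Bridges fall below the lower barrier}

\begin{lemma}\label{lem:far}
For every $\varepsilon>0$ there is $H_0$, independent of $d$, with the following property. If
\[
H_0\le L\le s_0<S,\qquad S-s_0\ge\log^2S,\qquad\Big(\frac1{s_0}-\frac1S\Big)w(s_0)^2\ge H_0 ,
\]
then for all $0<r\le r_S$,
\[
\P\big(R_s<b_s^-\text{ for all }s\in[L,s_0]\ \big|\ R_S=r\big)\ge1-\varepsilon .
\]
\end{lemma}

\begin{proof}
For $s\in[L,s_0]$ write $\tau=1/s=1/S+h$ and $\chi(h)=\sqrt h\,w(s)$. Then $h_0\le h\le1/H_0$, where $h_0=1/s_0-1/S$. By~\eqref{eq:beta}, $(\beta^2)'(\tau)=d+2\beta(\tau)w(1/\tau)$. Both $\beta(\cdot)$ and $w(1/\cdot)$ vary by a bounded factor on $[\tau-h/2,\tau]\subset[\tau/2,\tau]$. Therefore
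\[
\beta(\tau)^2-\beta(1/S)^2-(d-1)h\ge c\,h\,\beta(\tau)\,w(s).
\]
Combining this with~\eqref{eq:comp} for $a=\beta(1/S)$, we obtain, for some $c_1>0$,
\begin{equation}\label{eq:depth}
\frac{r_s-R_s}s=\beta(\tau)-Y_\tau\ge c_1\sqrt h\,\chi(h)-2B_h^* .
\end{equation}

We claim that
\begin{equation}\label{eq:chi}
\chi(h)\ge c\min\big\{h^{-1/2},\ \sqrt{H_0}\,(h/h_0)^{1/4}\big\}.
\end{equation}
This follows from $\chi(h_0)\ge\sqrt{H_0}$ and Lemma~\ref{lem:curve}(b), in three cases. If $s\ge S/2$, then $w(s)\asymp w(s_0)$. If $s\ge d$, then $w(s)/w(s_0)\ge c(s/s_0)^{1/4}\ge c(h_0/h)^{1/4}$. If $s<d\wedge(S/2)$, then $w(s)\asymp s\ge1/(2h)$.

In particular $\chi(h)\ge c\sqrt{H_0}$. Moreover $s^2h=s(S-s)/S\ge\frac12\min(s,S-s)\ge c\log^2s$. So for large $H_0$ we have $3s^{-1}\log s\le\frac12c_1\sqrt h\chi(h)$. By~\eqref{eq:depth}, it is then enough that $B_h^*<\frac14c_1\sqrt h\chi(h)$ for all $h$ in our range. Split this range into the blocks $[2^ih_0,2^{i+1}h_0]$. By~\eqref{eq:chi}, the probability of failure is at most
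\[
\sum_{i\ge0:\ 2^ih_0\le1/H_0}2\exp\Big(-c\min\big\{(2^ih_0)^{-1},\,H_02^{i/2}\big\}\Big)\le4\sum_{i\ge0}e^{-cH_02^{i/2}},
\]
which tends to zero as $H_0\to\infty$.
\end{proof}

\section{The final interval}\label{sec:end}

By Lemma~\ref{lem:curve}, and since $d/r_s^2\le1/s$, for $s\in[T,t]$ and $|r-r_s|\le20\ell$ we have
\begin{equation}\label{eq:flat}
\frac{d-1}{2r}=\frac d{2r_s}+O(\ell/t),\qquad\nu_s=\nu_t+O(\ell/t),\qquad\mu_s=\mu_t+O(\ell/t).
\end{equation}
In both regimes $\ell^2/t\to0$.

\begin{lemma}\label{lem:end}
Uniformly over $r$ such that $D:=r_T-r\in[\ell^{1/5},\ell]$,
\[
\frac{u(T,r)}{\bar u(T,r)}=(1+o(1))\,(\lambda-\sqrt2)\,\phi_g(\lambda),\qquad\text{where}\quad\lambda=\nu_t-\mu_t+\frac{D+O(\log t)}\ell .
\]
\end{lemma}

\begin{proof}
Let $\delta=\int_T^t\frac d{2r_s}ds$ and $\lambda=(\rho-r-\delta)/\ell$. Lemma~\ref{lem:curve}(c), \eqref{eq:gap} and~\eqref{eq:flat} show that $\lambda$ has the stated form. In particular $\sqrt2+\frac12\ell^{-4/5}\le\lambda\le2.6$ for large $t$.

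Drive the branching Bessel process started from $r$ at time $T$ by a one-dimensional BBM $\{B^{(v)}\}$ on the same tree. Outside an event of probability $2e^{-49\ell}$, all $|B^{(v)}|$ stay below $10\ell$ up to time $\ell$. Suppose this holds. As long as $|R_s^{(v)}-r_s|\le20\ell$, \eqref{eq:flat} gives
\[
R_s^{(v)}=r+\int_T^s\frac d{2r_{s'}}\,ds'+B_{s-T}^{(v)}+O(\ell^2/t).
\]
By Lemma~\ref{lem:curve}(c), this implies $|R_s^{(v)}-r_s|\le13\ell$, so the formula persists up to $s=t$. Since $g$ is monotone,
\[
U_g(\ell,\lambda\ell+C\ell^2/t)-2e^{-49\ell}\le u(T,r)\le U_g(\ell,\lambda\ell-C\ell^2/t)+2e^{-49\ell}.
\]
The same argument for a single path gives these bounds for $\bar u(T,r)$, with $e^\ell\P(B_\ell>\cdot)$ in place of $U_g(\ell,\cdot)$. Now apply Lemma~\ref{lem:1d}. The main terms exceed $e^{-4\ell}$. The shifts $C\ell^2/t$ change them by a factor $1+o(1)$, because $\ell^2/t\to0$ and $\ell/t=o(\lambda-\sqrt2)$.
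\end{proof}

Let $\hP=\P(\,\cdot\mid R_t>\rho)$. For any nonnegative functional $F$ of $(R_s)_{s\le T}$, the Markov property gives
\begin{equation}\label{eq:tilt}
e^T\,\E[u(T,R_T)\,F]=\bar A\;\hE\Big[\frac{u(T,R_T)}{\bar u(T,R_T)}\,F\Big].
\end{equation}
From now on $D=r_T-R_T$.

\begin{lemma}\label{lem:D}
Under $\hP$ there are a standard normal variable $G$ and an event $\cT$, both determined by $(R_s)_{T\le s\le t}$, such that $\bar A\,\hP(\cT^c)\to0$ and, on $\cT$,
\[
|G|\le\log t,\qquad\max_{T\le s\le t}|R_s-r_s|\le2\ell,\qquad D=\mu_t\ell+\sqrt\ell\,G+O(\log^2t).
\]
\end{lemma}

\begin{proof}
For $r\ge\rho$ we have $(\log p_t)'(r)\le-\partial_rI(t,\rho)=-\nu_t+o(1)\le-1$. Hence
\begin{equation}\label{eq:over}
\hP(R_t>\rho+z)\le e^{-z},\qquad z\ge0 .
\end{equation}
Use Section~\ref{sec:inv} with $S=t$; the Brownian motion $B$ is independent of $R_t$. Put $h=1/T-1/t=\ell/(tT)$, and let
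\[
G=-B_h/\sqrt h,\qquad\cT=\{R_t-\rho\le\log^2t,\ B_h^*\le\sqrt h\log t\}.
\]
Then $\hP(\cT^c)\le3e^{-(\log t)^2/2}$, while $\bar A\le Ct$.

As long as $|r_s-R_s|\le2\ell$, the drift of $\beta-Y$ at time $\tau=1/s$ is, by~\eqref{eq:beta} and~\eqref{eq:flat},
\[
w(s)+s\Big(\frac d{2r_s}-\frac{d-1}{2R_s}\Big)=t\mu_t+O(\ell).
\]
Integrating and using~\eqref{eq:gap}, we find on $\cT$ that
\[
r_s-R_s=\mu_t(t-s)-sB_{1/s-1/t}+O(\log^2t).
\]
The right side is smaller than $\ell$ in absolute value, so the identity holds for all $s\in[T,t]$. At $s=T$, note that $T\sqrt h=\sqrt\ell\,(1+O(\ell/t))$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: the barrier probabilities}\label{sec:main}

\begin{lemma}\label{lem:three}
In both regimes the following hold.
\begin{enumerate}
\item[(a)] $\limsup A^+(L)\le\kappa$ for every $L$.
\item[(b)] $\lim_{L\to\infty}\liminf A^-(L)\ge\kappa$.
\item[(c)] For large $t$, we have $A(s)\le Cs$ for all $s\in[3,T]$.
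\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Part (a) and Lemma~\ref{lem:upper} give $\limsup A(L)\le\kappa+C/L^2$.

For the lower bound, let $L$ exceed a large absolute constant, and let $s\in[L,T]$. By Lemma~\ref{lem:curve}(a), $b_s^-\ge\sqrt{ds}$ and $K_d/r_s\ge c/s$. Integrating Lemma~\ref{lem:curve}(d) over $[b_s^-,b_s^-+1]$ gives $e^s\P(R_s\ge b_s^-)\ge cs^{3\sqrt2-1}$. Since $u(s,\cdot)$ is nondecreasing, part (c) implies that for every $r\le b_s^-$,
\[
u(s,r)\le\frac{A(s)}{e^s\,\P(R_s\ge b_s^-)}\le Cs^{2-3\sqrt2}\le Cs^{-2}.
\]
So $\int_L^Tu(s,R_s)\,ds\le C/L$ on the event defining $A^-(L)$. By~\eqref{eq:FK}, $A(L)\ge e^{-C/L}A^-(L)$. Part (b) completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:three} in regime (I)}
Here $\Theta=\Psi(\nu_t)$, and $\mu_t\ge ct^{-1/10}$ by Lemma~\ref{lem:curve}(b). Thus $\mu_t\ell\gg\sqrt\ell\log t$. On $\cT$ we therefore have $D=(1+o(1))\mu_t\ell\in[\ell^{1/5},\ell]$, and the number $\lambda$ of Lemma~\ref{lem:end} equals $\nu_t+o(\mu_t)$. As $\mu_t\asymp\nu_t-\sqrt2$, that lemma and~\eqref{eq:Abar} give
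\begin{equation}\label{eq:I}
\bar A\,\frac{u(T,R_T)}{\bar u(T,R_T)}=\kappa+o(1)\qquad\text{uniformly on }\cT .
\end{equation}
Since $u\le\bar u$ and $\bar A\,\hP(\cT^c)\to0$, \eqref{eq:tilt} shows that $A(T)\to\kappa$. Both $A^+(L)$ and $A(s)$ are at most $A(T)$, which proves (a) and (c).

For (b), note that $\hP(R_t\le r_t)\to1$ by~\eqref{eq:gap} and~\eqref{eq:over}. Lemma~\ref{lem:far} applies with $S=t$ and $s_0=T$, because $(1/T-1/t)w(T)^2\ge c\ell\mu_t^2\to\infty$. So for $L\ge H_0(\varepsilon)$, the barrier event in $A^-(L)$ has $\hP$-probability at least $1-\varepsilon-o(1)$. By~\eqref{eq:tilt} and~\eqref{eq:I}, $\liminf A^-(L)\ge(1-\varepsilon)\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:three} in regime (II)}
Now $\nu=\sqrt2$. Put
\[
n=d\wedge(t/d),\qquad\omega=\frac{d\log n}{2\sqrt2},\qquad z^\pm=\frac\omega T\,(D\pm3\log T).
\]
Then $n\to\infty$, and $\Theta\sim c_*\omega/t$ by~\eqref{eq:Theta}. Both $\mu_t$ and $\omega/t$ are $O(\ell^{-1}\log t)$. Hence, uniformly on $\cT$,
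\begin{equation}\label{eq:DII}
D=\sqrt\ell\,G+O(\log^2t),\qquad z^\pm=o(1).
\end{equation}
Let $\pi_L^\pm$ be the conditional probability, given $R_T$, that $R_s<b_s^\pm$ for all $s\in[L,T]$. It vanishes when $z^\pm\le0$. By~\eqref{eq:tilt} and Lemma~\ref{lem:D}, uniformly in $L$,
\begin{equation}\label{eq:Api}
A^\pm(L)=\bar A\;\hE\Big[\frac{u(T,R_T)}{\bar u(T,R_T)}\,\pi_L^\pm;\ \cT\Big]+o(1).
\end{equation}

\medskip
\noindent\emph{Step 1: averaging over $D$.} We claim that
\begin{equation}\label{eq:avg}
\bar A\;\hE\Big[\frac{u(T,R_T)}{\bar u(T,R_T)}\,\max(z^\pm,0);\ \cT\Big]\longrightarrow\frac\kappa2 .
\end{equation}
Since $\nu_t-\mu_t-\sqrt2=O(\ell^{-1}\log t)$, Lemma~\ref{lem:end} gives $u/\bar u=(1+o(1))\phi_g(\sqrt2)D/\ell$ on $\cT\cap\{D\ge\ell^{1/5}\}$. On this event $z^\pm=(1+o(1))\omega D/t$. By~\eqref{eq:DII},
\[
\hE\big[D^2/\ell;\ \cT,\ D\ge\ell^{1/5}\big]\to\E[G^2;G>0]=\tfrac12 .
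\]
The event $\cT\cap\{-3\log T<D<\ell^{1/5}\}$ has probability $O(\ell^{-3/10})$. As $u\le\bar u$, it contributes $O(\ell^{-1/10})\omega/t$ to the expectation. Finally $\bar A\sim e^{-\sqrt2y}t/(c_*\omega)$ by~\eqref{eq:Abar}. This proves~\eqref{eq:avg}.

\medskip
\noindent\emph{Step 2: rescaling.} Fix $H\ge1$. For $0\le j\le2H$ define
\[
\tau(j)=\frac1T+\frac j{\omega^2},\qquad s(j)=\frac1{\tau(j)} .
\]
For $j>0$ we have $s(j)/d\asymp\min(t/d,\ j^{-1}d\log^2n)$. So $s(j)\ge d$ for large $t$, and
\[
\log\big(s(j)/d\big)=\log n+O(\log\log n+|\log j|).
\]
By Lemma~\ref{lem:curve}(b), and because $d,n\to\infty$, there is a deterministic $\eta=o(1)$ such that
\begin{equation}\label{eq:eta}
\frac{|w(s(j))-\omega|+2d+3\log s(j)+3}\omega\le\eta\,(1+|\log j|),\qquad0<j\le2H .
\end{equation}

Condition on $R_T$ and use Section~\ref{sec:inv} with $S=T$. Let $\widetilde Y$ have the same initial value and driving Brownian motion as $Y$, but drift $\frac{d-1}{2(\widetilde Y\vee\frac12)}\le d$. Then $\widetilde Y\le Y$, with equality until $\widetilde Y$ hits $\frac12$. The barriers become $\beta^\pm(\tau)=\beta(\tau)\pm3\tau\log(1/\tau)$, and by~\eqref{eq:beta},
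\[
(\beta^\pm)'(\tau)=w(s)+\frac d{2\beta(\tau)}\pm3(\log s-1),\qquad s=1/\tau .
\]
By~\eqref{eq:eta} and Brownian scaling, the process
\[
V_j^\pm=\omega\big(\beta^\pm(\tau(j))-\widetilde Y_{\tau(j)}\big),\qquad0\le j\le2H,
\]
starts from $z^\pm$ and satisfies the hypothesis of Lemma~\ref{lem:ballot} when $z^\pm>0$. Let $\zeta^\pm$ be its first zero. The rest of the argument takes place on $\cT\cap\{z^\pm>0\}$, where $z^\pm=o(1)$.

\medskip
\noindent\emph{Step 3: upper bounds.} If $R$ stays below $b^\pm$ on $[s(j),T]$, then $\zeta^\pm>j$. For fixed $L$ we have $L\le s(H)$ eventually, so Lemma~\ref{lem:ballot}(b) gives $\pi_L^+\le(q_H+o(1))z^+$. By~\eqref{eq:Api} and~\eqref{eq:avg}, $\limsup A^+(L)\le\kappa q_H/2$. Letting $H\to\infty$ proves (a).

Next let $3\le L\le T/2$ be arbitrary. When $\omega\ge2$ we have $s(1/L)\ge L$, so Lemma~\ref{lem:ballot}(a) with $H=1$ gives $\pi_L^+\le C\sqrt L\,z^+$. By Lemma~\ref{lem:upper}, \eqref{eq:Api} and~\eqref{eq:avg}, $A(L)\le C\sqrt L$, uniformly in $L$. Since $A$ is nondecreasing, this proves (c) for $s\le T/2-1$. For larger $s$, (c) follows from~\eqref{eq:Abar}.

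\medskip
\noindent\emph{Step 4: the lower bound.} Fix $\varepsilon>0$, $L\ge H_0(\varepsilon)$ and $H\ge2H_0(\varepsilon)$. Put $S=s(H)$ and $s_0=s(2H)\ge S/2$.

For large $t$ we have $\beta^-(\tau(j))\ge1$ for $j\le2H$. So $\widetilde Y$ can hit $\frac12$ only when $V^-\ge\omega/2$. By Lemma~\ref{lem:ballot}(c), this happens before time $\zeta^-\wedge2H$ with probability $O(z^-/\omega)=o(z^-)$. Lemma~\ref{lem:ballot}(b) then yields
\begin{align*}
\P\big(R_s<b_s^-\text{ on }[s_0,T]\ \big|\ R_T\big)&\ge(q_{2H}-o(1))\,z^-,\\
\P\big(R_s<b_s^-\text{ on }[S,T]\ \big|\ R_T\big)&\le(q_H+o(1))\,z^- .
\end{align*}

We check the hypotheses of Lemma~\ref{lem:far}. By~\eqref{eq:eta}, $(1/s_0-1/S)w(s_0)^2=H+o(1)$. Also $S-s_0\ge S^2H/(2\omega^2)$. If $H/\omega^2\ge1/T$, this is at least $S/4$. Otherwise $S\ge T/2$, and it is at least $T^2/(8\omega^2)\ge t^{1/10}$. Since $S\ge d\to\infty$, in both cases $S-s_0\ge\log^2S$ for large $t$.

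On the second event above, $R_S\le r_S$. By the Markov property of $Y$ at time $1/S$ and Lemma~\ref{lem:far}, conditionally on that event the barrier is violated in $[L,s_0]$ with probability at most $\varepsilon$. Therefore
\[
\pi_L^-\ge(q_{2H}-\varepsilon q_H-o(1))\,z^- .
\]
By~\eqref{eq:Api} and~\eqref{eq:avg}, $\liminf A^-(L)\ge\kappa(q_{2H}-\varepsilon q_H)/2$. Letting $H\to\infty$ gives $\liminf A^-(L)\ge(1-\varepsilon)\kappa$, which proves (b). \qed

\section{Proof of Theorem~\ref{thm:2}(ii): genealogy and directions}

Take $g=\one_{(0,\infty)}$, and call $v\in\cN_t$ \emph{extremal} if $R_t^{(v)}>\rho$. The number of extremal particles is tight by part (i).

Let $\cA$ be the set of particles in $\cN_T$ that stayed below $b^+$ on $[L,T]$ and have an extremal descendant. Let $\cA'$ be the set of their ancestors at time $L$. Then $|\cA'|\le|\cA|$ and $\E|\cA|=A^+(L)$. A particle of $\cN_L\setminus\cA'$ with an extremal descendant has a descendant that reaches $b^+$ during $[L,T]$. So~\eqref{eq:cross} gives $\E|\cA'|\ge A(L)-C/L^2$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:three}(a),
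\[
\lim_{L\to\infty}\limsup\P(|\cA|\ne|\cA'|)=0 .
\]
Combine this with~\eqref{eq:cross} and Lemma~\ref{lem:D}. Outside an event whose limiting probability vanishes as $L\to\infty$, every extremal particle stays below $b^+$ on $[L,T]$ and within $2\ell$ of $r_s$ on $[T,t]$, and any two extremal particles split either before $L$ or after $T$.

All of these events depend only on the tree and the moduli, on which we now condition. By the skew-product decomposition, the directions then evolve along the edges as independent Brownian motions on the sphere, run by the clocks $\int(R_s^{(v)})^{-2}ds$. Spherical harmonics of degrees one and two decay in mean at rates $(d-1)/2$ and $d$, respectively.

If two extremal particles $v,v'$ split before $L$, it follows that
\[
\E\big[(\vartheta^{(v)}\cdot\vartheta^{(v')})^2\big]\le\frac1d+\exp\Big(-d\int_L^T\frac{ds}{(R_s^{(v)})^2}\Big)\le\frac1d+\exp\Big(-c\int_L^T\frac{d}{s^2+sd}\,ds\Big)\longrightarrow0 .
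\]
If they split after $T$, then, since $d/r_s^2\le1/s$,
\[
\E\big[\vartheta^{(v)}\cdot\vartheta^{(v')}\big]\ge\exp\Big(-\frac d2\int_T^t\big((R_s^{(v)})^{-2}+(R_s^{(v')})^{-2}\big)ds\Big)\ge e^{-C\ell/t}\longrightarrow1 .
\]
Markov's inequality and a union bound over the tight number of pairs complete the proof. \qed

\appendix
\section{List of symbols}

\begin{center}
\begin{tabular}{lll}
\hline
$x_s,\ r_s,\ \nu_s$ & first moment curve and tail exponent & \eqref{eq:defs}\\
$\Theta,\ m$ & correction factor and centering & \eqref{eq:m}\\
$\mu_s,\ w(s)$ & $\nu_s/2-1/\nu_s$ and $s\mu_s$ & Section~\ref{sec:prelim}\\
$\phi_g,\ \Psi,\ c_*$ & one-dimensional constants & Lemma~\ref{lem:1d}\\
$Y,\ \beta$ & time inversions of $R_s$ and $r_s$ & Section~\ref{sec:inv}\\
$\ell,\ T,\ \rho$ & length and start of the final interval; target level & Section~\ref{sec:thms}\\
$u,\ \bar u,\ A,\ \bar A,\ \kappa$ & F-KPP solution, first moment, their means; the limit & Section~\ref{sec:thms}\\
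$b^\pm,\ A^\pm$ & barriers and restricted means & Section~\ref{sec:barriers}\\
$\hP,\ D,\ \cT$ & conditioned law, depth at time $T$, typical event & Section~\ref{sec:end}\\
\hline
\end{tabular}
\end{center}

\end{document}
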